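\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Res}{Res}
\begin{document}
\title{Nonlocal connections between linear and nonlinear ordinary differential equations: classification of the solvable cases of order three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transformation $U=x^n\exp\int f(t,x)\,dt$ connects a linear ordinary differential equation (ODE) with a nonlinear one. The latter is known to be integrable by quadratures when $f=\beta x^m+\gamma$. For every order $N\geq3$, every $f$ rational in $x$ and arbitrary analytic dependence on time, we determine when the nonlinear equation can be solved through a Riccati equation. The answer consists of the family $f=\beta x^m+\gamma+\alpha x^{-m}$ and three exceptional third order cases, which we solve by confluent hypergeometric functions. For $N\geq4$ the known class is the only one integrable by quadratures. For $N=3$ we find infinitely many others.
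\end{abstract}

\section{Introduction}

The modified Emden equation $\ddot x+3kx\dot x+k^2x^3+\lambda x=0$ becomes a harmonic oscillator in the variable $U=x\exp(k\int x\,dt)$. Chandrasekar, Senthilvelan, Kundu and Lakshmanan \cite{CSKL} developed this observation into a method for equations of any order. Let
\[
L(D)=D^N+c_1(t)D^{N-1}+\dots+c_N(t),\qquad D=d/dt .
\]
The substitution $U=x^n\exp\int f(t,x)\,dt$ turns $L(D)U=0$ into
\begin{equation}
L(D+f)\,x^n=0. \label{chain}
\end{equation}
Solving (\ref{chain}) amounts to solving the reduced equation
\begin{equation}
n\dot x=x\,(u-f(t,x)),\qquad u=\dot U/U, \label{red}
\end{equation}
where $U$ is the general solution of the linear ODE. For $f=\beta(t)x^m+\gamma(t)$ this is a Bernoulli equation. The resulting general solution is the main result of \cite{CSKL}.

Which other functions $f$ give a solvable equation? Section 5 of \cite{CSKL} leaves this undecided. Later work has extended the method to coupled and complex equations \cite{coupled,complex}. It has also supplied Darboux polynomials, symmetries, contact linearizations and complete sets of first integrals for the Riccati, Abel and related chains \cite{CGR,BGS,contact,MN}, whose reduced equations are again of Bernoulli form. Non-integrability results exist for particular second order oscillators, see for example \cite{GS}. We know of no classification for (\ref{chain}).

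In this paper we give one for all $N\geq3$. The exponent $n$ is any nonzero complex number, and $f$ is any rational function of $x$. The coefficients of $f$ and $L$ are analytic in a disc of the $t$-plane, which we replace by a smaller disc when necessary. The Bernoulli class with non-integer $m$ is included, on taking $x^m$ as the variable.

We call $t\to T(t)$, $x\to a(t)x$, $U\to b(t)U$ an \emph{elementary change}. Such changes preserve the form of (\ref{red}). They allow one to rescale $x$, to add a function of $t$ to $f$, and to multiply $f$ by a function of $t$. We say that (\ref{chain}) is \emph{integrable by quadratures} if (\ref{red}) has a Liouvillian first integral. We say that it is \emph{of Riccati type} if (\ref{red}) has a first integral with Liouvillian Schwarzian derivative. The second class contains the first. It also contains the equations that become Riccati equations after a Liouvillian change of both variables. Precise definitions are given in Sec.~3.

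\begin{theorem}\label{T1}
Let $N\geq3$. Equation (\ref{chain}) is of Riccati type if and only if either
\[
{\rm(i)}\quad f=\beta(t)x^m+\gamma(t)+\alpha(t)x^{-m},\qquad L\ \text{arbitrary},
\]
for some integer $m\neq0$, or $N=3$ and an elementary change brings it to one of the forms
\begin{align*}
{\rm(ii)}\quad &f=\frac1{x^n-1}, && L=D^3-\omega^2D,\quad\omega\in\mathbb C, && n\in\mathbb Z,\\
{\rm(iii)}\quad &f=\frac1{x^{n/2}(x^{n/2}-1)}, && L=D^3, && n\in2\mathbb Z,\\
{\rm(iv)}\quad &f=\frac1{x^{n/2}(x^{n}-1)}, && L=D^3, && n\in2\mathbb Z.
\end{align*}
\end{theorem}

\begin{theorem}\label{T2}
Let $N\geq3$, and let (\ref{chain}) be integrable by quadratures. Then $f$ has the form (i). Moreover $\alpha\beta=0$, unless $N=3$ and $m/n\in\frac12+\mathbb Z$. For every such value of $m/n$ there are infinitely many autonomous third order equations with $\alpha\beta\neq0$ that are integrable by quadratures.
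\end{theorem}

Thus the class of \cite{CSKL} exhausts the equations integrable by quadratures when $N\geq4$, and also when $N=3$ and $n=1$. That (i) leads to a Riccati equation is immediate. To our knowledge the cases (ii)--(iv), the additional cases of Theorem~\ref{T2} and the necessity statements are new.

The paper is organized as follows. In Sec.~2 we solve the equations named in the theorems. In Sec.~3 we derive a linear necessary condition for solvability and reduce it from order $N$ to order three. In Sec.~4 we analyse this condition and complete the proofs. Sec.~5 contains our conclusions.

\section{Third order ODEs}

\subsection{Case (i)}

Let $\beta\neq0$ and $\mu=m/n$. At any order, the substitution $\mu\beta x^m=\dot\psi/\psi$ turns (\ref{red}) into
\begin{equation}
\ddot\psi-\bigl[\mu(u-\gamma)+\dot\beta/\beta\bigr]\dot\psi+\mu^2\alpha\beta\,\psi=0. \label{psi}
\end{equation}
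Now take $L=D^3-\omega^2D$ with $\omega\neq0$, and let $\alpha,\beta,\gamma$ be constant. With $\rho=e^{\omega t}$ we have $U=C_1\rho+C_2+C_3/\rho$. Then (\ref{psi}) is a Fuchsian equation in $\rho$, singular at $0$, $\infty$ and the two zeros of $U$. Its exponents at these zeros are $0$ and $\mu+1$. All four exponent differences lie in $\frac12+\mathbb Z$ when
\begin{equation}
\mu\in\tfrac12+\mathbb Z,\qquad
\mu^2\bigl[(\omega\pm\gamma)^2-4\alpha\beta\bigr]=\omega^2(l_\pm+\tfrac12)^2,\qquad l_\pm=0,1,2,\dots \label{gap}
\end{equation}
The projective monodromy group is then generated by four involutions whose product is the identity. Such a group has an abelian subgroup of index at most two. The monodromy group of a Fuchsian equation is Zariski dense in its Galois group, and a virtually solvable Galois group implies Liouvillian solutions \cite{PS}. So (\ref{psi}) is solvable by quadratures. This mechanism is familiar from the Darboux--Treibich--Verdier potentials \cite{TV}.

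For each $\mu$ and $l_\pm$, the conditions (\ref{gap}) can be solved for $\gamma$ and $\alpha\beta$. This proves the last sentence of Theorem~\ref{T2}.

For example, let $n=2$, $f=x-2/x$ and $L=D^3-D$. With $U=\cosh t+C$ the general solution, up to a translation of $t$, is $x=\psi/\dot\psi$, where
\[
\psi=\sqrt{\cosh t-C}\;\cosh\left(C'+\sqrt{\frac{C(C^2-1)}2}\int\frac{dt}{(\cosh t-C)\sqrt{\cosh t+C}}\right).
\]

\subsection{Case (ii)}

Here we treat time as the dependent variable. The same device underlies the Abel inverse-Riccati class of Cheb-Terrab and Roche \cite{CR}. With $\sigma=x^n/U$, equation (\ref{red}) becomes
\[
dt/d\sigma=1/\sigma-U(t).
\]
If $\omega=0$, then $U=C_1t^2+C_2t+C_3$, and this is a Riccati equation for $t$. Its solution is
\[
C_1t=\psi_\sigma/\psi,\qquad \psi_{\sigma\sigma}+C_2\psi_\sigma+C_1(C_3-1/\sigma)\psi=0 .
\]
If $\omega\ne0$, it is a Riccati equation for $\rho=e^{\omega t}$. In the notation of Sec.~2.1,
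\[
\omega C_1e^{\omega t}=\psi_\sigma/\psi,\qquad \psi_{\sigma\sigma}+\omega(C_2-1/\sigma)\psi_\sigma+\omega^2C_1C_3\psi=0 .
\]
Both linear equations are of confluent hypergeometric type. Together with $x^n=\sigma U(t)$ they give the general solution in parametric form.

\subsection{Cases (iii) and (iv)}

Write $f=x^{-n/2}/(x^{jn/2}-1)$ with $j=1,2$. Up to a constant factor, $U=(t-t_0)^2-C^2$. Put
\[
t=t_0+C\cosh\theta,\qquad x^{n/2}=C\sigma\sinh\theta .
\]
Then (\ref{red}) reads $\dot\sigma=-f\sigma/2$, that is, $d\theta/d\sigma=2-2(C\sigma\sinh\theta)^j$. This is again a Riccati equation in a suitable variable, and we obtain
\begin{align*}
j=1:&\qquad \tanh(\theta/2)=\psi_\sigma/\psi, &&\psi_{\sigma\sigma}+2C\sigma\psi_\sigma-\psi=0,\\
j=2:&\qquad 2\coth\theta=\psi_\sigma/\psi, &&\psi_{\sigma\sigma}=4(1+C^2\sigma^2)\psi .
\end{align*}
These equations are solved by parabolic cylinder functions.

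\section{$N$th order equations}

Let $K$ be the field of meromorphic functions on the $t$-disc, and write $U=\sum C_iU_i(t)$ with indeterminate constants $C_i$. Put $y=n\log x$, and denote $\partial_y=(x/n)\partial_x$ by a prime. The reduced equation corresponds to the vector field
\[
X=\partial_t+(u-f)\partial_y
\]
on $E=K(C_1,\dots,C_N,x)$. A \emph{Liouvillian extension} of $E$ is obtained in finitely many steps. Each step adjoins an element $\theta$ which is algebraic, or has $\theta_t,\theta'$ in the preceding field, or has $\theta_t/\theta,\theta'/\theta$ in the preceding field.

A \emph{first integral} is an element $I$ of a differential extension with $XI=0$ and $I'\neq0$. Integrability by quadratures means that some $I$ lies in a Liouvillian extension. Riccati type means that some Schwarzian $\{I,y\}=(I''/I')'-\frac12(I''/I')^2$ does.

The equations of Sec.~2 are of Riccati type. Indeed, let $\Psi(\sigma)$ be a fundamental matrix of the traceless linear system associated with a Riccati equation for $\rho(\sigma)$. The ratio $I$ of the components of $w=\Psi^{-1}(\rho,1)^T$ is a first integral. Its Schwarzian is rational in the determinants $\det(w^{(i)},w^{(j)})$, from which $\Psi$ cancels. This proves the sufficiency in Theorem~\ref{T1}.

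The next lemma adapts the criteria of Singer \cite{Singer} and Casale \cite{Casale} (see also \cite{CC}) to our setting.

\begin{lemma}\label{L1}
Let (\ref{chain}) be integrable by quadratures ($r=1$) or of Riccati type ($r=2$). Then
\begin{equation}
XR-rf'R=f^{(r+1)} \label{R}
\end{equation}
has a solution $R\in E$. If $U$ is restricted to any three-dimensional space of solutions of $L(D)U=0$, then (\ref{R}) has a solution in $K(x,u,v)$, where $v=\dot u$.
\end{lemma}

\begin{proof}
We have $X(g')=(Xg)'+f'g'$ for every $g$. Three facts follow. First, $I''/I'$ solves (\ref{R}) for $r=1$. Second, if $h$ solves it for $r=1$, then $h'-h^2/2$ solves it for $r=2$. Third, if $Q\neq0$ solves the homogeneous equation $XQ=rf'Q$, then $Q'/(rQ)$ solves (\ref{R}) for $r=1$. So a nonzero homogeneous solution always yields a solution of (\ref{R}) in the same field.

By hypothesis there is a solution in a Liouvillian extension. We descend one step at a time. At an algebraic step we take the normalized trace. At a transcendental step we expand $R$ in decreasing powers of $\theta$. If the leading power is positive, its coefficient is a homogeneous solution when $\theta$ is a primitive. In all other cases the coefficient of $\theta^0$ solves (\ref{R}).

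Next choose the basis $U_i$ so that the given subspace is $C_4=\dots=C_N=0$. Expand $R$ in increasing powers of $C_N$. Either its value at $C_N=0$ is a solution, or the leading coefficient of its pole is a homogeneous solution. Repeat this for $C_{N-1},\dots,C_4$. Finally replace $C_i$ by $\lambda C_i$ and take the coefficient of $\lambda^0$. The result is homogeneous of degree zero in $C_1,C_2,C_3$, so it lies in $K(x,u,v)$.
\end{proof}

Equation (\ref{R}) says that the flow of (\ref{red}) preserves $R$, regarded as an affine ($r=1$) or projective ($r=2$) connection on the $x$-line. Its solvability is therefore unaffected by elementary changes. For $N=3$ the action of $X$ on $K(x,u,v)$ is
\begin{equation}
X=\partial_t+(u-f)\partial_y+v\partial_u-\bigl[3uv+u^3+c_1(v+u^2)+c_2u+c_3\bigr]\partial_v . \label{X}
\end{equation}

\section{General theory}

In Secs.~4.1--4.3 we use Lemma~\ref{L1} to take $N=3$, and we fix a solution $R\in K(x,u,v)$ of (\ref{R}).

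\subsection{Case (a): $f$ has a pole other than $x=0,\infty$}

After an elementary change the pole is at $x=1$, and $f=y^{-p}+\dots$ with $p\geq1$. We first study the equation which governs the motion near the pole.

\begin{lemma}\label{L2}
The equation $dy/du=u-y^{-p}$ has no algebraic solution.
\end{lemma}

\begin{proof}
Let $y_i(u)$ be the branches of such a solution. None has a pole at finite $u$. The field $y^p\partial_u+(uy^p-1)\partial_y$ has no zeros. Hence branches meet only at $y=0$, where exactly $p+1$ of them behave like $(u-u_0)^{1/(p+1)}$. It follows that
\begin{equation}
\prod_{i\neq j}(y_i-y_j)=\text{const}\cdot\prod_i y_i^{\,p}, \label{disc}
\end{equation}
since both sides are polynomials with the same zeros and multiplicities.

As $u\to\infty$, each branch satisfies either $y\sim u^2/2$ or $y^{-p}\sim u$. Let there be $a$ branches of the first kind and $b$ of the second. The logarithmic derivative of $y_i-y_j$ is $-(y_i^{-p}-y_j^{-p})/(y_i-y_j)$. For two branches of the first kind it is $O(u^{-2p-2})$, so their difference tends to a nonzero constant. For two branches of the second kind with the same leading term it is unbounded, which is impossible for an algebraic function. Monodromy at infinity permutes the $p$ possible leading terms cyclically, so $b=0$ or $b=p$.

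Comparing degrees in (\ref{disc}) gives $4ab-b(b-1)/p=2ap-b$. For $b=0$ this forces $a=0$. For $b=p$ it gives $2ap+1=0$. Both are impossible.
\end{proof}

\emph{Two gradings.} We compare two gradings, in the manner of Umemura's proof of the irreducibility of the first Painlev\'e equation \cite{Um}. Embed $K(x)$ in $K((y))$ by $x=e^{y/n}$, and put $\mathcal A=K((y))[u,v]$.

The first grading is the \emph{weight}, equal to $1$ for $u$ and $2$ for $v$. Put
\[
z=e^y,\qquad z_1=zu,\qquad z_2=z(v+u^2),\qquad \Delta=z_1^2-2(z-1)z_2 .
\]
The field (\ref{X}) raises the weight by at most one. Its part of weight one is $X_1=z_1\partial_z+z_2\partial_{z_1}$.

The weight-homogeneous elements killed by $X_1$ are the forms in $z_2,\Delta$ over $K$. To see this, first remove factors of $z_2$. An element of even weight $2b$ is congruent to $az_1^{2b}$ modulo $z_2$, where $a'=0$. We subtract $a\Delta^b$ and use induction. A nonzero element of odd weight is divisible by $z_1$, and $X_1$ lowers its order in $z_1$ by exactly one, so it is not killed.

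The second grading is the valuation $\nu$, trivial on $K$, with
\[
\nu(y)=1,\qquad\nu(u)=-p,\qquad\nu(v)=-2p-1 .
\]
Let $\ini(g)$ denote the part of $g$ of lowest $\nu$. For $g\in\mathcal A$ it lies in $\mathcal A_0=K[y^{\pm1},u,v]$. The forms $\ini(z_2)=v$ and $\ini(\Delta)=u^2-2yv$ are algebraically independent. Hence
\begin{equation}
\nu(H)\leq-2pb\quad\text{for every nonzero form $H(z_2,\Delta)$ of degree $b$.} \label{val}
\end{equation}
The lowest parts of $X$ and $X-rf'$ lower $\nu$ by $p+1$. They are
\[
X_0=(u-y^{-p})\partial_y+v\partial_u,\qquad T_0=X_0+rp\,y^{-p-1}.
\]
Modulo $v$ we have $T_0g=(u-y^{-p})^{1-r}\bigl((u-y^{-p})^rg\bigr)'$. This operator is injective on $K[y^{\pm1},u]$, because $u-y^{-p}$ divides no nonzero polynomial in $u$ alone. So $T_0$ is injective on $\mathcal A_0[1/v]$ and preserves the lowest power of $v$ present.

\emph{$R$ is polynomial in $u$ and $v$.} Write $R=P/\Phi$ with $P,\Phi$ coprime in $K(x)[u,v]$. By (\ref{R}), $\Phi$ divides $X\Phi$, so $X\Phi=(\lambda_1u+\lambda_0)\Phi$ with $\lambda_i\in K(x)$. Multiply $P$ and $\Phi$ by an element of $K((y))$ so that, in the top weight part of $\Phi$, the monomial with the lowest power of $z_2$ has coefficient $1$. Comparison of the terms with that power of $z_2$ gives $\lambda_1=0$. The top weight part is therefore a form in $z_2,\Delta$, say of degree $b$.

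Now $X_0\ini(\Phi)$ equals $\ini(\Phi)$ times a factor free of $u$. Set $v=1$ and apply Lemma~\ref{L2} at a generic value of $t$. Since the lines $u=\text{const}$ are not invariant, $\ini(\Phi)|_{v=1}$ is a multiple of some $y^a$. The factor is free of $u$, so $a=0$. Thus $\ini(\Phi)\in Kv^l$ for some $l\geq0$.

Let $R_*\in\mathcal A$ and $S=R-R_*\neq0$. Then $\ini(S)\in\mathcal A_0[1/v]$. Since $(X-rf')S\in\mathcal A$, we have $T_0\ini(S)\in\mathcal A_0$, and hence $\ini(S)\in\mathcal A_0$. Adding $\ini(S)$ to $R_*$ and repeating, we approximate $R$ by elements of $\mathcal A$ to any order in $\nu$.

By coprimality there are $A_1,A_2\in\mathcal A$ such that $\Pi=A_1P+A_2\Phi$ is nonzero and free of $v$. The element $\Pi/\Phi=A_1R+A_2$ can be approximated in the same way, so $\ini(\Pi)/v^l\in\mathcal A_0$. Hence $l=0$ and $\nu(\Phi)=0$. By (\ref{val}), $b=0$. Thus $R\in K(x)[u,v]$.

The injectivity of $T_0$ and equation (\ref{R}) now give $\nu(R)=-r$. The top weight part of $R$ is killed by $X_1$, so it is a form in $z_2,\Delta$. Its degree is positive, because $R\notin K$. By (\ref{val}) the degree is one, $p=1$ and $r=2$. In particular, \emph{no equation of case (a) is integrable by quadratures}. Since $\nu(z_2)=-3$, we are left with
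\[
R=\kappa\Delta+R_1u+R_0,\qquad 0\neq\kappa\in K,\quad R_0,R_1\in K(x).
\]

\emph{Determination of $f$ and $L$.} The coefficients of $v+u^2$, $u^2$, $u$ and $1$ in (\ref{R}) give
\begin{align}
R_1&=2z(z-1)(\dot\kappa-\kappa c_1-2\kappa f')-2\kappa z(2z-1)f, \label{e1}\\
R_1'-R_1&=z^2(2\kappa f+2\kappa f'-\dot\kappa), \label{e2}\\
R_0'&=fR_1'+2f'R_1-\partial_tR_1-2\kappa c_2z(z-1), \label{e3}\\
\partial_tR_0-fR_0'-2f'R_0&=f'''-2\kappa c_3z(z-1). \label{e4}
\end{align}
Put $e=\dot\kappa/\kappa$. Equation (\ref{e2}) gives $R_1=\kappa z(2zf-ez+a_0)$ with $a_0\in K$. Then (\ref{e1}) becomes
\[
4z(z-1)f_z+(6z-2)f=(3e-2c_1)z-2(e-c_1)-a_0 .
\]
Its solutions with $f\sim1/y$ are
\[
f=\gamma+\frac{b_1+b_2z^{-1/2}}{z-1},\qquad b_1+b_2=1,\qquad 6\gamma=3e-2c_1 .
\]
We remove $\gamma$ by an elementary change.

Suppose $f\sim b/(y-y_0)$ at a point where $z=1$. Then $R_1\sim2\kappa b/(y-y_0)$, equation (\ref{e3}) gives $R_0\sim3\kappa b^2/(y-y_0)^2$, and (\ref{e4}) gives $\kappa b^2=-\frac12$. At $y_0=0$ this yields $\kappa=-\frac12$. Hence $e=c_1=0$ and $R_1=b_1z-z^2f$.

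All functions involved are meromorphic in the whole $y$-plane, so we may also take $y_0=2\pi i$. There $b=b_1-b_2$, which must therefore be $0$ or $\pm1$. So $(b_1,b_2)$ is $(1,0)$, $(\frac12,\frac12)$ or $(0,1)$. Up to a constant factor, these are the functions in (ii), (iii) and (iv).

By Sec.~2 and the argument above, (\ref{e3}) and (\ref{e4}) have a solution $R_0^*$ for each of these functions when $c_2=c_3=0$. In general, (\ref{e3}) then gives $R_0=R_0^*+\frac12c_2(z-1)^2+b_0(t)$. The double pole in (\ref{e4}) forces $b_0=0$, and the rest of (\ref{e4}) reads
\[
\dot c_2(z-1)+b_2c_2z^{-1/2}=2c_3z .
\]
Thus $\dot c_2=c_3=b_2c_2=0$. This gives precisely the cases (ii)--(iv).

The normalizations of $x$, $t$ and $U$ used here were fixed, up to constants, by $f$ alone. After them the three-dimensional solution space contains the function $1$. If $N\geq4$, Lemma~\ref{L1} allows us to choose a subspace which does not contain it. So case (a) occurs only for $N=3$.

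\subsection{Case (b): $f$ is a Laurent polynomial}

Let $f=\sum a_i(t)x^i$ and $r=2$. We perturb about a Bernoulli equation and study the monodromy of the first correction. The idea goes back to Poincar\'e and Melnikov, and related Galoisian obstructions are used in \cite{ALMP}.

\begin{lemma}\label{L3}
Let $d>0$ be the highest exponent in $f$, and let $j$ be the highest exponent other than $d,0,-d$. If $j>-d$, then $d/n=-3/2$ and $j=-d/2$.
\end{lemma}

\begin{proof}
Put $\mu=d/n$ and $s=1-j/d$. Then $s$ is rational, $0<s<2$ and $s\neq1$.

\emph{Step 1: scaling.} Set $t=t_0+\epsilon^d\tau$. Choose the solution with $U=-1$, $U_\tau=0$, $U_{\tau\tau}=2$ at $\tau=0$. Then $U=U_0+O(\epsilon)$, where $U_0=\tau^2-1$. As $t_0,\epsilon,\tau$ vary, $(t,u,v)$ covers an open set. So for generic $t_0$ the denominator of $R$ does not vanish identically on this family. The variable
\[
\zeta=\frac{U^\mu(\epsilon x)^{-d}}{\mu a_d(t_0)}
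\]
satisfies $\zeta_\tau=\mu\epsilon^df\zeta$. The exponents $d,0,-d$ contribute a quadratic polynomial in $\zeta$, of the form $U_0^\mu+O(\epsilon)$.

Let $B=\int U_0^\mu d\tau$. Near $\tau=0$ the Riccati equation formed by these three terms has a first integral $\xi=\zeta-B+O(\epsilon)$, which is M\"obius in $\zeta$ and analytic in $\epsilon$. In this variable the full equation is
\[
\xi_\tau=G=\text{const}\cdot\epsilon^{d-j}\,U_0^{\mu(1-s)}(\xi+B)^s+O(\epsilon^{d-j+1}),
\]
with a nonzero constant. The transformed connection $\tilde R=Ry_\xi^2+\{y,\xi\}$ satisfies
\begin{equation}
\tilde R_\tau+G\tilde R_\xi+2G_\xi\tilde R+G_{\xi\xi\xi}=0. \label{Rt}
\end{equation}
It is a Laurent series in $\epsilon$. Its coefficients are rational in $(\xi+B)^{1/d}$ over the meromorphic functions of $\tau$.

Write $\tilde R=\epsilon^{-l}Q+\dots$, with $l\geq0$, and $Q\neq0$ if $l>0$. Then $Q_\tau=0$. So $Q$ cannot branch at the moving point $\xi=-B$, and $Q\in\mathbb C(\xi)$. Define
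\[
\mathcal L=\partial_\xi^3+2Q\partial_\xi+Q_\xi\quad(l=0),\qquad
\mathcal L=2Q\partial_\xi+Q_\xi\quad(l>0).
\]
The equation $\mathcal LV=0$ says that $V\partial_\xi$ preserves a projective connection or a quadratic differential. So $\ker\mathcal L$ has dimension at most three and is closed under $[V,W]=VW_\xi-WV_\xi$. Suppose that two solutions have Puiseux expansions with distinct leading exponents $1+a$ and $1+b$, at a finite point or at infinity. Then
\begin{equation}
ab(a+b)=0. \label{rule}
\end{equation}
Otherwise $V$, $W$, $[V,W]$ and $[V,[V,W]]$ would have four distinct leading exponents.

\emph{Step 2: a linear equation.} Use $B$ in place of $\tau$, and put $\phi=U_0^{-\mu s}$. The order $\epsilon^{d-j-l}$ of (\ref{Rt}) gives
\begin{equation}
\phi\,\mathcal L(\xi+B)^s=\partial_BS. \label{exact}
\end{equation}
On separating the powers of $(\xi+B)^{1/d}$, we may assume that $S/(\xi+B)^s$ is rational in $\xi$. Apart from $\xi=-B$ its poles lie at constant values of $\xi$, since any other pole would survive in $\partial_BS$. After multiplication by a polynomial in $\xi$, equation (\ref{exact}) therefore becomes an identity between finite sums,
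\[
\phi\sum_i p_i(B)(\xi+B)^{s+i}=\partial_B\sum_i S_i(B)(\xi+B)^{s+i}.
\]
The $p_i$ are polynomials, not all zero because $s\notin\mathbb Z$. Hence
\[
dS_i/dB+(s+i+1)S_{i+1}=p_i\phi .
\]
Starting from the lowest $i$, these relations express each $S_i$ linearly through $\phi$ and its derivatives. The last relation is a linear ODE $\mathcal M\phi=0$ with coefficients in $\mathbb C[B]$. It is nontrivial, since its leading coefficient is a nonzero multiple of the lowest nonzero $p_i$.

Conversely, (\ref{exact}) holds for every solution $\tilde\phi$ of $\mathcal M\tilde\phi=0$, with $S$ given by the same expressions. Therefore
\begin{equation}
V(\xi)=\oint\tilde\phi(B)\,(\xi+B)^s\,dB\ \in\ker\mathcal L \label{V}
\end{equation}
whenever the contour returns both factors to their initial branches. We use Pochhammer's contour about $b$ and $-\xi$, for which \cite{WW}
\begin{equation}
\oint(B-b)^\lambda(\xi+B)^s\,dB=\frac{\text{const}\cdot(\xi+b)^{\lambda+s+1}}{\Gamma(-\lambda)\Gamma(-s)\Gamma(\lambda+s+2)},\qquad\text{const}\neq0. \label{poch}
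\end{equation}
This is nonzero when $\lambda<0$ and $\lambda+s>-2$.

\emph{Step 3: $\mu\notin\{1,2,\dots\}\cup\{-\frac32,-\frac52,\dots\}$.} We have
\begin{equation}
\int_{-1}^1(1-\tau^2)^\mu d\tau=\sqrt\pi\,\Gamma(\mu+1)/\Gamma(\mu+\tfrac32). \label{beta}
\end{equation}
So the period of $B$ on a figure of eight about $\tau=\pm1$ is a nonzero multiple of $1/[\Gamma(-\mu)\Gamma(\mu+\frac32)]$, which does not vanish. This loop leaves $\phi$ and its $B$-derivatives unchanged. Traverse it $k$ times in $\mathcal M\phi=0$ and take the top coefficient in $k$. We obtain an ODE for $\phi$ with constant coefficients. Hence $\phi$ is an entire function of $B$.

If $\mu$ is not a negative real number, let $\log U_0$ run along a ray on which $U_0\to0$ and $U_0^\mu\to0$. Then $B$ has a finite limit while $\phi\to\infty$, a contradiction. If $\mu<-\frac12$, the same happens as $\tau\to\infty$. If $-\frac12\leq\mu<0$, then near $\tau=1$
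\[
B-B(1)=\frac{U_0^{\mu+1}}{2(\mu+1)}\Bigl(1-\frac{\mu+1}{2(\mu+2)}U_0+\dots\Bigr).
\]
So the expansion of $\phi$ contains the powers $-\mu s/(\mu+1)$ and $(1-\mu s)/(\mu+1)$ of $B-B(1)$. Both must be integers. This forces $\mu=-\frac12$ and then $s\in\mathbb Z$, again a contradiction.

\emph{Step 4: $\mu=k$ or $\mu=-k-\frac32$, with an integer $k\geq1$.} Put $\sigma=\tau$ in the first case and $\sigma=-\tau/\sqrt{U_0}$ in the second. In both cases
\[
B=\int_0^\sigma(\sigma^2-1)^kd\sigma,\qquad\phi=(\sigma^2-1)^{-|\mu|s}.
\]
At infinity, $\sigma^2-1=((2k+1)B)^{2/(2k+1)}+1/(2k-1)+o(1)$. So the first two exponents in the expansion of $\phi$ in powers of $B$ are
\[
\lambda_i=-\frac{2|\mu|s+2i}{2k+1},\qquad i=0,1,
\]
and both coefficients are nonzero. These exponents are incongruent modulo $\mathbb Z$. The part of the series in either congruence class solves $\mathcal M\tilde\phi=0$.

Insert these parts in (\ref{V}) for large $\xi$. Take the contour about $0$ and $-\xi$ inside the region of convergence, and integrate term by term. By (\ref{poch}) we get solutions with leading exponents $1+\lambda_i+s$, where
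\[
\lambda_i+s=\frac{s-2i}{2k+1}\quad(\mu>0),\qquad
\lambda_i+s=-\frac{2s+2i}{2k+1}\quad(\mu<0).
\]
These numbers exceed $-2$, so the leading coefficients are indeed nonzero. Since $s\neq0,1,2$, both pairs violate (\ref{rule}).

\emph{Step 5: $\mu=-\frac32$.} Now $B=-\tau/\sqrt{U_0}$ and $\phi=(B^2-1)^{-3s/2}$. Taking $b=\pm1$ in (\ref{poch}) gives $V_\pm\in\ker\mathcal L$, equal to $(\xi\pm1)^{1-s/2}$ times a nonvanishing holomorphic germ. Both satisfy
\begin{equation}
(\xi^2-1)V_{\xi\xi}+s\xi V_\xi+s(1-2s)V=0, \label{geg}
\end{equation}
because this operator turns the integrand of (\ref{V}) into $s\,\partial_B[(B^2-1)\phi\,(\xi+B)^{s-1}]$.

Continue $V_\pm$ along $(-1,1)$. If they are independent, then every solution of (\ref{geg}) lies in $\ker\mathcal L$. The exponents $0$ and $1-s/2$ at $\xi=1$ then violate (\ref{rule}). So they are proportional, and $V_\pm$ is $(\xi^2-1)^{1-s/2}$ times a polynomial, of degree $i$ say. At infinity (\ref{geg}) requires $2-s+i\in\{s,1-2s\}$. This leaves only $s=\frac32$, that is, $j=-d/2$. In that case
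\begin{equation}
V=\xi(\xi^2-1)^{1/4}\in\ker\mathcal L. \label{V0}
\end{equation}
\end{proof}

Suppose now that $f$ is not of the form (i). Using $x\to1/x$, $n\to-n$ if necessary, let the highest exponent $d$ have the largest modulus. Lemma~\ref{L3} gives $d/n=-\frac32$ and $j=-d/2$. If $f$ had an exponent below $-d/2$, the lemma would also apply after $x\to1/x$. The new value of $\mu$ would be positive, which is impossible. So the only exponents are $d$, $-d/2$ and possibly $0$.

\subsection{Case (c): the exponents $d$, $0$ and $-d/2$}

The first correction gives no obstruction here, and we must go further. Average $R$ over $x\to\varpi x$, $\varpi^{d/2}=1$, and take $x^{d/2}$ as the variable. Then $d=2$ and $n=-\frac43$. After an elementary change, (\ref{red}) is
\begin{equation}
\dot x+\tfrac34ux=1+x^3. \label{abel}
\end{equation}
We use the scaling of Step~1. Here $\zeta=-1/(2Z^2)$, where $Z=\epsilon xU^{3/4}$ satisfies
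\[
Z_\tau=U^{-3/2}Z^3+\epsilon^3U^{3/4}.
\]
Let $H_\epsilon$ be the return map along a large circle $|\tau|=\text{const}$ traversed twice. Choose the branch with $B\to1$ at infinity, and use $\xi=\zeta-B$ at a generic base point. For small $\epsilon$ this map is holomorphic on the $Z$-disc corresponding to $|\xi+1|>\frac12$, which contains $Z=0$. Moreover, $H_0$ is the identity.

\emph{The map $H_\epsilon$ is the identity.} Otherwise $H_\epsilon=\xi+\epsilon^iW(\xi)+\dots$, where $W\neq0$ is holomorphic near $[0,1]$. The map preserves $\tilde R$, whose leading coefficient is still $Q$ by analytic continuation. So $\mathcal LW=0$.

Apply (\ref{rule}) at $\xi=1$ to $W$ and the function $V$ of (\ref{V0}). It shows that $W$ has a simple zero there. Hence, for some $\lambda\neq0$, the expansion of $[V,W]-\lambda V$ contains only the exponents $\frac54,\frac94,\dots$. By (\ref{rule}) this function vanishes. Thus $(W/V)_\xi=\lambda/V$. This is impossible, since $1/V$ has a nonzero residue at $\xi=0$.

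\emph{Two residue conditions.} At $\epsilon=0$ the equation for $x/\epsilon^2$ is linear, with multiplier $-1$ on the simple circle. By the implicit function theorem, (\ref{abel}) has a solution $x=O(\epsilon^2)$ which is single-valued near the circle and analytic in $\epsilon$. Let $Z_0$ correspond to it. Put $Z=Z_0+Fw$ with $F=\exp(3\int x^2dt)$. Then
\[
w_\tau=3U^{-3/2}Z_0Fw^2+U^{-3/2}F^2w^3 .
\]
Hence $w=w_0+Jw_0^2+(J^2+\int U^{-3/2}F^2d\tau)w_0^3+\dots$, where $J=3\int U^{-3/2}Z_0F\,d\tau$. Since $H_\epsilon$ is the identity and $\oint x^2dt\to0$, we conclude that
\begin{equation}
\Res x^2=0,\qquad \Res U^{-3/2}F^2=0. \label{res}
\end{equation}
Here we have translated $t_0$ to $0$, and $\Res$ denotes the coefficient of $t^{-1}$ on the circle.

\emph{Evaluation.} Put $h=\epsilon^4$ and $q=h/t^2$, and normalize $U=t^2-h+\dots$. Write $x=x_1+x_2+\dots$, where $x_i=t^i\sum_jx_{ij}q^j$ is of order $\epsilon^{2i}$. The linear part of (\ref{abel}) is $\mathcal D=\partial_t+3/(2t(1-q))$, and
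\[
(1-q)\mathcal Dx_i=t^{i-1}\sum_j\bigl[(i-2j+\tfrac32)x_{ij}-(i-2j+2)x_{i,j-1}\bigr]q^j .
\]
All the series below follow from this formula. From $\mathcal Dx_1=1$,
\[
x_1=\tfrac25t\,(1-3q-2q^2-\tfrac{12}7q^3+\dots).
\]

Since $U=t^2-h-c_1t^3/3+\dots$, we have $\mathcal Dx_2=\frac{c_1}{10}t(1-4q-2q^2+\dots)$. This gives
\[
x_2=\tfrac{c_1}{10}t^2(\tfrac27-\tfrac{62}{21}q-4q^2+\dots),\qquad \Res x^2=\tfrac{12}{35}c_1h^2+\dots .
\]
As $t_0$ is generic, $c_1\equiv0$. Then $U=t^2-h-c_2t^4/12+\dots$, and the second residue in (\ref{res}) tends to $c_2/8$. So $c_2\equiv0$.

Now $U=t^2-h-c_3(t^5/60-ht^3/6)+\dots$, so $x_2=x_3=0$ and
\[
\mathcal Dx_4=\tfrac8{125}t^3(1-9q+21q^2+\tfrac{27}7q^3+\dots)+\tfrac{3c_3}{200}t^3(1-6q+10q^2+\tfrac{30}7q^3+\dots).
\]
Therefore
\begin{align*}
x_4={}&\tfrac8{125}t^4(\tfrac2{11}-\tfrac{204}{77}q+\tfrac{1268}{77}q^2+\tfrac{240}7q^3+\dots)\\
&+\tfrac{3c_3}{200}t^4(\tfrac2{11}-\tfrac{138}{77}q+\tfrac{1912}{231}q^2+\tfrac{80}7q^3+\dots),
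\end{align*}
and $\Res x^2=-\frac{624}{77}(\frac8{125}+\frac{3c_3}{200})h^3+\dots$. Hence $c_3\equiv-\frac{64}{15}$.

With this value, $x_4=\frac8{125}t^4(-\frac67q+\frac{172}{21}q^2+\dots)$, and the next term of $U$ is $c_3^2(t^8/20160-ht^6/720)$. Up to a constant factor,
\[
U^{-3/2}F^2=t^{-3}(1+\tfrac32q+\tfrac{15}8q^2+\dots)\exp(\Lambda_3+\Lambda_6+\dots),
\]
where
\[
\Lambda_3=\tfrac8{75}t^3(2-45q-36q^2+\dots),\qquad
\Lambda_6=\tfrac{32}{13125}t^6(1-40q+791q^2+\dots).
\]
The leading residue comes from $\Lambda_6+\frac12\Lambda_3^2$. It equals
\[
\Bigl(\frac{23452}{13125}+\frac{51792}{5625}\Bigr)h^2=\frac{1924}{175}h^2\neq0 .
\]
This contradicts (\ref{res}) and completes the proof of Theorem~\ref{T1}.

\subsection{Integrability by quadratures}

Let $N\geq3$, and let (\ref{chain}) be integrable by quadratures. By Theorem~\ref{T1} and Sec.~4.1, $f$ has the form (i). Suppose that $\alpha\beta\neq0$. Changing the sign of $m$ if necessary, we may assume that $\mu=m/n$ has $\operatorname{Re}\mu\geq0$.

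After an elementary change, put $t=t_0+\epsilon\tau$ and $\zeta=U^\mu x^{-m}/\epsilon$. Then
\[
\zeta_\tau=U^\mu+\epsilon^2U^{-\mu}\zeta^2,\qquad U=U_0(\tau)+O(\epsilon).
\]
Here $U_0$ may be any polynomial of degree less than $N$ with simple zeros $\tau_i$. Let $T_i$ be the monodromy of the Riccati equation for $x^{-m}$ about the zero of $U$ near $\tau_i$.

Take $R$ from Lemma~\ref{L1} with $r=1$, and average it over the $m$th roots of unity. It is then a rational affine connection on the sphere of $x^{-m}$, preserved by the flow. Such a connection has at least one pole. Hence the $T_i$ preserve a nonempty finite set $\Sigma$, whose size is bounded independently of $U$. This is a closed condition on the monodromy, so it holds for special as well as generic $U$. We take $\epsilon\neq0$ small and distinguish three cases.

\emph{$\mu$ is a positive integer.} Take $U_0=\tau^2-1$, $B=\int U_0^\mu d\tau$ and $\xi=\zeta-B$. The exponent differences are integers, so each $T_i$ is parabolic or trivial. Since $B-B(\tau_i)$ vanishes to order $\mu+1$,
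\[
T_i(\xi)=\xi+2\pi i\,\epsilon^2\bigl(\Res_{\tau_i}U_0^{-\mu}\bigr)(\xi+B(\tau_i))^2+O(\epsilon^3).
\]
The residues are nonzero, and $B(1)\neq B(-1)$. So $T_1,T_2$ are parabolic with different fixed points, and $\Sigma$ cannot exist.

For $\mu\notin\mathbb Z$, the multipliers of $T_i$ are $e^{\pm2\pi i\mu}$. Its two fixed points are given by
\[
\zeta=p_i+O(\epsilon),\qquad -1/(\epsilon^2\zeta)=q_i+O(\epsilon).
\]
Here $p_i$ and $q_i$ are the finite parts of the integrals of $U_0^{\mu}$ and $U_0^{-\mu}$ from $\tau_i$ to the base point. If $p_1\neq p_2$, the commutator of $T_1$ and $T_2$ tends to a nontrivial translation. Its only orbits of bounded size are then its fixed points, so $\Sigma$ has at most two points.

\emph{$2\mu\notin\mathbb Z$.} Take $U_0=\tau^2-1$. By (\ref{beta}), $p_1\neq p_2$ and $q_1\neq q_2$. So $T_1$ and $T_2$ have no common fixed point. But $T_i^2\neq1$ fixes $\Sigma$ pointwise and has the same fixed points as $T_i$. This is a contradiction.

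\emph{$\mu\in\frac12+\mathbb Z$ and $N\geq4$.} Take $U_0=\tau^3-\tau$, with the base point in the upper half plane. For $\lambda=\pm\mu$,
\[
\int_{-1}^0U_0^\lambda d\tau=\frac{\Gamma(\frac{\lambda+1}2)\Gamma(\lambda+1)}{2\Gamma(\frac{3\lambda+3}2)}\neq0,\qquad
\int_0^1U_0^\lambda d\tau=e^{-i\pi\lambda}\int_{-1}^0U_0^\lambda d\tau .
\]
Hence the $p_i$ are distinct, and the three rows $(1,p_i,q_i)$ are linearly independent.

The $T_i$ are involutions, and their pairwise products tend to nontrivial translations. So either they have a common fixed point, or they all interchange the two points of $\Sigma$. In either case their traceless matrices lie in a plane. The three quadratic polynomials defining their fixed points are then linearly dependent. But to leading order in each coefficient these polynomials are $\epsilon^2q_i\zeta^2+\zeta-p_i$, which are independent. This contradiction completes the proof of Theorem~\ref{T2}.

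\section{Conclusion}

We have classified the equations of order at least three that arise from $U=x^n\exp\int f\,dt$, with $f$ rational in $x$, and are of Riccati type. From the fourth order on there is a single family, and only its Bernoulli members are integrable by quadratures. The third order is richer. It contains the three exceptional cases of Theorem~\ref{T1} and the family (\ref{gap}).

Three questions are not settled here. We do not claim that (\ref{gap}) lists all the cases integrable by quadratures with $N=3$ and $m/n\in\frac12+\mathbb Z$, although Theorem~\ref{T2} reduces this question to the linear equation (\ref{psi}). We have not treated prefactors $g(t,x)$ more general than $x^n$. Finally, Theorem~\ref{T1} does not extend to $N=2$. For $L=D^2$, $n=1$ and $f=1/P(x)$ with any quadratic $P$, the variable $\sigma=x/U$ gives the Riccati equation $\sigma\,dt/d\sigma=-P(\sigma U(t))$. The second order therefore needs a separate classification.

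\end{document}
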